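# Dichotomies for #CSP over every finite domain on graphs that forbid a clique as a minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a #CSP problem with algebraic complex weights over a domain of size $d$ is either polynomial-time computable on all graphs, or #P-hard on bounded degree graphs with no $K_t$ minor, where $t=d^{10}+2$. Such a classification was previously known for $d=2$. The hard instances can be taken to be apex graphs, or bounded degree graphs with one shallow vortex, with pieces of treewidth at most $d^{10}$ glued along vertices and edges. More generally, up to such pieces, every hard problem is hard wherever the zero-field Ising model is. For apex graphs, we show that pieces of treewidth $\Omega(d)$ are necessary. The proofs rest on a new form of the Cai–Chen criterion that involves only the absolute values of small binary gadgets.

## 1 Introduction

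This article concerns the counting constraint satisfaction problem (#CSP) over an arbitrary finite domain, with algebraic complex weights, when the input is restricted to a minor-closed graph class. On general graphs, Cai and Chen proved that every such problem is either polynomial-time computable or #P-hard [3]. On the Boolean domain, Meng and Pan determined what remains of this dichotomy when a clique is forbidden as a minor [19]. They found that the advantage of planar algorithms disappears once the clique is large enough.

We show that this holds over every finite domain, for a clique whose order is polynomial in the domain size.

### 1.1 The study of #CSP on general graphs

Dichotomies over arbitrary domains were proved for relations [1, 13], for nonnegative weights [5], and finally for complex weights [3]. Counting graph homomorphisms is the case of one symmetric binary signature. It was classified in [2, 4], and on bounded degree graphs in [14, 8].

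The criterion of Cai and Chen consists of three conditions on an infinite family of signatures of unbounded arity. Liu and Meng recently showed that the first condition implies the other two, and that it is decidable [16]. The hardness reductions of [3] start from arbitrary graphs and let gadgets share whole tuples of variables, so they give no control over minors.

### 1.2 Counting problems on planar and minor-free graphs

Perfect matchings can be counted in polynomial time on planar graphs. Curticapean and Xia proved that the problem is #P-hard on $K_8$-minor-free graphs [12], and Thilikos and Wiederrecht classified it on all minor-closed classes [23].

For Boolean #CSP, matchgates account for all additional tractability on planar graphs [6]. Meng and Pan showed that this tractability is lost on $K_6$-minor-free graphs, and on $K_8$-minor-free graphs when the degree is bounded [19].

Much less is known over larger domains. Quantum automorphisms limit what planar gadgets can distinguish [10]. A planar dichotomy for one symmetric nonnegative matrix was obtained only recently, by Liu and Meng [17]; see also Cai and Tang [11]. Table 1 shows the position of our results.

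| | General graphs | Planar graphs | Large forbidden clique |
|---|---|---|---|
| Boolean #CSP | [9] | [6] | [19] |
| Homomorphisms, nonnegative weights | [2] | [17] | **Theorem 1** |
| Homomorphisms, complex weights | [4] | unclassified | **Theorem 1** |
| #CSP, any domain, complex weights | [3] | unclassified | **Theorem 1** |

*Table 1. Dichotomies on different graph classes.*

### 1.3 Our results and approaches

We first give a short version of our results. The full version is Theorem 10. A signature set is *2-balanced* if, for every binary gadget, the matrix of absolute values of its signature is block-rank-1 (Definition 3).

**Theorem 1.** *Let $\mathcal F$ be a finite set of algebraic complex-valued signatures over a domain of size $d\ge2$, and let $t\ge d^{10}+2$.*

1. *If $\mathcal F$ is 2-balanced, then $\#\mathrm{CSP}(\mathcal F)$ is computable in polynomial time on all graphs.*
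2. *Otherwise it is #P-hard on $K_t$-minor-free graphs. It remains so when the maximum degree is bounded by a constant depending on $\mathcal F$.*

Thus forbidding $K_t$ does not change the complexity of any problem in the framework, whatever the arities of its signatures. For $d=2$ the value of $t$ is far from the exact thresholds of [19].

The proof has three parts.

In the first part we show that 2-balance implies the Cai–Chen conditions. We pass to an algebraic closure of the set of gadget signatures, in which absolute values, phases and inverses are available. A hard signature set therefore has a *binary* witness, and a binary gadget can be glued along an edge without creating a large clique minor. For nonnegative weights, related balance conditions appear in [13, 5, 15]. For symmetric complex matrices, binary witnesses were obtained in [8] by following the stages of [4].

In the second part we shrink the witness to $d^{10}$ variables, and turn it into a nonnegative matrix by series-parallel constructions. Two apex vertices then give a direct reduction from counting independent sets. Using [17], we also transfer hardness from the Ising model on an arbitrary minor-closed class.

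In the third part we bound the degrees by interpolating an equality constraint. This adapts a method of [14, 8] to constructions that preserve the forbidden minor.

Apart from the degree bound, Theorem 1 uses only the algorithm of [3] and a classical hardness result [24]. The degree bound also uses [17] and [19].

### 1.4 Organization

Section 2 contains the preliminaries, and Section 3 states the full result. Section 4 proves tractability. Sections 5 and 6 prove hardness, without and with a degree bound. Section 7 shows that the glued pieces are necessary, and Section 8 concludes.

## 2 Preliminaries

### 2.1 Graph classes

A multigraph belongs to a graph class if its underlying simple graph does. Degrees count multiplicities, and loops count twice. We use the following minor-closed classes.

- $\mathcal{PL}$ is the class of planar graphs.
- $\mathcal{PLA}$ and $\mathcal{PLA}^2$ consist of the graphs that become planar after deleting at most one and at most two vertices, respectively.
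- $\mathcal H$ consists of the minors of shallow vortex grids. Such a grid is a cylindrical grid in which vertices at distance two along one boundary cycle are also adjacent.
- $fb(K_t)$ is the class of $K_t$-minor-free graphs.

We have $\mathcal{PLA}^2\subseteq fb(K_7)$, and $\mathcal H\subseteq fb(K_8)$ by [23].

**Definition 2.** For a minor-closed class $\mathcal C$ and $w\ge2$, let $\mathcal C_w$ be the smallest minor-closed class that contains $\mathcal C$ and is closed under gluing a graph of treewidth at most $w$ along a vertex or an edge.

Graphs of treewidth at most $w$ have no $K_{w+2}$ minor, and $K_t$ is 3-connected for $t\ge4$. Hence

$$fb(K_t)_w=fb(K_t)\qquad\text{for }t\ge w+2. \tag{1}$$

### 2.2 Counting problems

Fix a domain $D$ of size $d\ge2$ and a finite set $\mathcal F$ of *signatures* $f:D^r\to\mathbb C$ with algebraic values. An instance of $\#\mathrm{CSP}(\mathcal F)$ has a set of variables and a list of constraints. Each constraint applies a signature to a tuple of variables. The value of the instance is the sum, over all assignments, of the product of the constraints.

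The *underlying graph* is the incidence multigraph of variables and constraints. We write $\#\mathrm{CSP}(\mathcal F)\langle\mathcal C\rangle$ when it must belong to $\mathcal C$. *Ising* denotes the Boolean problem with the single signature $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. All reductions are polynomial-time Turing reductions, with exact arithmetic in a fixed number field.

A *gadget* is an instance with a tuple of terminal variables, possibly with repetitions. Its signature gives the value of the instance as a function of the values of the terminals. Let $\mathcal W$ be the set of all gadget signatures. It contains the binary equality. It is closed under products, under summing out arguments, and under permuting, identifying and adding arguments.

We write $\odot$ for the entrywise product, and $|M|$ for the matrix of absolute values.

**Definition 3.** A matrix is *block-rank-1* if any two rows are linearly dependent or have disjoint supports. It is *wild* if none of its entrywise powers $M^{\odot s}$, $s\ge1$, is block-rank-1. The set $\mathcal F$ is *2-balanced* if $|M|$ is block-rank-1 for every binary $M\in\mathcal W$.

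In the terminology of [8], wild means not multiplicative-block-rank-1. If $|M|$ is not block-rank-1, then $M$ is wild.

A matrix $M$ is block-rank-1 exactly when, for all $x,x',y,y'$,

$$M_{xy}M_{xy'}M_{x'y}\,\bigl(M_{xy}M_{x'y'}-M_{xy'}M_{x'y}\bigr)=0. \tag{2}$$

Indeed, if rows $x,x'$ overlap at $y$, then (2) and its version with $x,x'$ exchanged make them proportional. The converse is immediate. In particular, the property is invariant under transposition. Also, $|M|$ is block-rank-1 exactly when $M\odot\overline M$ satisfies (2).

### 2.3 Reduction methods

Let the edges of a directed multigraph $G$ be labelled by $Q\times Q$ matrices $L_e$ from a fixed finite set. Its *value* is

$$Z(G)=\sum_{\xi:V(G)\to Q}\ \prod_{e=uv}L_e(\xi_u,\xi_v).$$

Isolated vertices contribute a known factor, and we assume there are none. For a homomorphism $\psi$ from a subgroup of $\mathbb C^\times$ to $\mathbb C^\times$, we put $\psi(0)=0$ and apply $\psi$ entrywise. The following interpolation is standard; compare [3, Lemma 1].

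**Lemma 4.** *Let $E_1,\dots,E_r$ be disjoint edge sets of $G$, with $r$ fixed. For a tuple $\gamma$ of $r$ nonzero numbers, consider the assignments whose product over $E_i$ is $\gamma_i$ for every $i$. Let $Z_\gamma$ be the sum, over these assignments, of the product over the remaining edges. All $Z_\gamma$ can be computed in polynomial time from the values of graphs obtained by replacing edges of $G$ with parallel copies.*

*Proof.* The labels have a fixed finite set of entries, so there are polynomially many possible $\gamma$. Taking $s_i\ge1$ copies of each edge of $E_i$ gives the value $\sum_\gamma Z_\gamma\prod_i\gamma_i^{s_i}$. These equations form a tensor product of Vandermonde systems. ∎

With $r=1$, the sum $\sum_\gamma\psi(\gamma)Z_\gamma$ is the value of $G$ after applying $\psi$ to the labels in $E_1$.

**Lemma 5.** *Let $v\in\mathbb C^n$, and let $\psi$ be a homomorphism defined on a group containing its nonzero entries. Let $q$ be a polynomial in $n$ variables, with negative exponents allowed at positions where $v$ is nonzero. If $q(v^{\odot s})=0$ for all $s\ge1$, then $q(\psi(v))=0$.*

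*Proof.* Discard the monomials that vanish at $v$. Let $c_\gamma$ be the total coefficient of those taking the value $\gamma$ at $v$. Then $\sum_\gamma c_\gamma\gamma^s=0$ for all $s\ge1$, so every $c_\gamma$ is zero. Hence $q(\psi(v))=\sum_\gamma c_\gamma\psi(\gamma)=0$. ∎

The next lemma is a form of the purification of [4, 3].

**Lemma 6.** *If $M$ is wild, there are $N\ge1$ and an injective homomorphism $\psi$, from the group generated by the nonzero entries of $M^{\odot N}$ to $\mathbb Q_{>0}$, such that $P=\psi(M^{\odot N})$ is not block-rank-1.*

*Proof.* Let $N$ be the order of the torsion subgroup of the group generated by the nonzero entries of $M$. The $N$th powers form a free abelian group. Map a basis of it to distinct primes. Since $\psi$ is injective, a failure of (2) for $M^{\odot N}$ is also a failure for $P$. ∎

### 2.4 Previous dichotomies

Let $g\in\mathcal W$ have arity $r\ge2$. View it as a matrix whose columns are indexed by the last argument. Let $\Omega_g$ relate two row indices when their rows are nonzero and proportional. The *type* of a word $p$ is the set of classes of $\Omega_g$ that contain an index with prefix $p$.

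To *purify* finitely many signatures, choose multiplicatively independent numbers $z_1,\dots,z_k$ such that every nonzero value has the form $\epsilon\prod z_i^{e_i}$, with $\epsilon$ a root of unity. Replace the $z_i$ by distinct primes and multiply by a positive constant.

**Theorem 7** (Cai and Chen [3]). *$\#\mathrm{CSP}(\mathcal F)$ is computable in polynomial time if the following conditions hold for all $g\in\mathcal W$.*

- *Block Orthogonality. After $g$ is purified, together with any finitely many other members of $\mathcal W$, any two rows $u,v$ with overlapping supports have proportional absolute values. Moreover, either they are proportional, or $\sum_{y\in T}u_y\overline{v_y}=0$ for every level set $T$ of $|u|$.*
- *Type Partition. The types of two words of the same length are equal or disjoint.*
- *Mal'tsev. One operation $\varphi:D^3\to D$ with $\varphi(a,b,b)=\varphi(b,b,a)=a$ preserves all supports of members of $\mathcal W$ and all relations $\Omega_g$.*

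Write $T(\rho)=\left(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right)$.

**Theorem 8** (Liu and Meng [17, Theorem 1.1]). *Let $C$ be a symmetric nonnegative algebraic matrix. Computing $Z(G)$ for planar multigraphs with all edges labelled $C$ is #P-hard unless, after relabelling, each connected component of the support of $C$ carries one of the matrices*

$$[0],\qquad aa^{\mathsf T}\otimes T,\qquad\begin{pmatrix}0&ab^{\mathsf T}\\ ba^{\mathsf T}&0\end{pmatrix}\otimes T.$$

*Here $a,b$ are positive vectors, and $T=T(\rho_1)\otimes\dots\otimes T(\rho_k)$ with $k\ge0$ and all $\rho_l>0$.*

The Ising signature is neither affine nor of product type. So the results of [19, Sections 6 and 7] include the following.

**Theorem 9** (Meng and Pan). *Ising is #P-hard on $\mathcal{PLA}$, and on the graphs in $\mathcal H$ of maximum degree 3.*

## 3 Main results

From now on, $w=d^{10}$.

**Theorem 10.** *Let $\mathcal F$ be a finite set of algebraic complex-valued signatures over a domain of size $d\ge2$. Let $\mathcal C\supseteq\mathcal{PL}$ be minor-closed.*

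1. *If $\mathcal F$ is 2-balanced, then $\#\mathrm{CSP}(\mathcal F)$ is computable in polynomial time.*
2. *If $\mathcal F$ is not 2-balanced, then $\#\mathrm{CSP}(\mathcal F)\langle\mathcal{PLA}^2_w\rangle$ is #P-hard.*
3. *If $\mathcal F$ is not 2-balanced and $\mathrm{Ising}\langle\mathcal C\rangle$ is #P-hard, then $\#\mathrm{CSP}(\mathcal F)\langle\mathcal C_w\rangle$ is #P-hard. This applies to $\mathcal C=\mathcal{PLA}$.*
4. *If $\mathcal F$ is not 2-balanced and $\mathrm{Ising}\langle\mathcal C\rangle$ is #P-hard for some bound on the maximum degree, then the same is true of $\#\mathrm{CSP}(\mathcal F)\langle\mathcal C_w\rangle$. This applies to $\mathcal C=\mathcal H$.*

*On the other hand:*

5. *For every $h\ge2$ there is a set $\mathcal F_h$ of binary relations on a domain of size $O(h)$ such that $\#\mathrm{CSP}(\mathcal F_h)$ is #P-hard, while $\#\mathrm{CSP}(\mathcal F_h)\langle\mathcal{PLA}_h\rangle$ is computable in polynomial time.*

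Theorem 1 follows from statements 1, 2 and 4 together with (1). Statement 2 is weaker than statement 3, but its proof is independent of Theorems 8 and 9.

Ising, extended by zeros to $D$, is not 2-balanced. So statement 3 also gives an equivalence. On a minor-closed class with $\mathcal C=\mathcal C_w\supseteq\mathcal{PL}$, all signature sets over $D$ that are not 2-balanced are #P-hard exactly when Ising is.

## 4 Tractability of 2-balanced signature sets

In this section we prove statement 1 of Theorem 10. We assume that $\mathcal F$ is 2-balanced and verify the conditions of Theorem 7.

### 4.1 Closing the set of signatures

For each arity, consider the polynomials in the entries of a signature and their conjugates that vanish on all members of $\mathcal W$ of that arity. Let $\mathcal V\supseteq\mathcal W$ consist of the signatures on which all these polynomials vanish. This set is used only in the analysis, so its members need not be algebraic.

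**Lemma 11.** *The set $\mathcal V$ is closed under the operations listed for $\mathcal W$ in Section 2.2. If $g\in\mathcal V$, then $\overline g$, $|g|$, $g/|g|$ and $1/g$ belong to $\mathcal V$, where zero entries remain zero. For every binary $M\in\mathcal V$, the matrix $|M|$ is block-rank-1.*

*Proof.* Each listed operation is linear in each of its inputs and preserves $\mathcal W$. Substituting it into a polynomial that vanishes on $\mathcal W$, and varying one input at a time, shows that it preserves $\mathcal V$.

In particular $g^{\odot s}\in\mathcal V$ for $s\ge1$. The maps $\overline z$, $|z|$, $z/|z|$ and $1/z$ are endomorphisms of $\mathbb C^\times$ that commute with conjugation. Lemma 5, applied to the vector $(g,\overline g)$, gives the second assertion.

The last assertion holds because (2) for $M\odot\overline M$ is a polynomial identity satisfied on $\mathcal W$. ∎

### 4.2 From two arguments to many

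The first half of the next lemma is close to the equivalence of balance and weak balance for nonnegative weights, due to Lin and Wang [15].

**Lemma 12.** *Split the arguments of $g\in\mathcal V$ into row and column arguments in any way. Then $|g|$ is block-rank-1, and any two rows of $g$ are linearly dependent or orthogonal.*

*Proof.* For the first assertion we may assume $g\ge0$, by Lemma 11.

Suppose first that there is one column argument. The Gram matrix $g^{\mathsf T}g$ is a binary member of $\mathcal V$. If two columns of $g$ overlap, their $2\times2$ Gram matrix has no zero entry, so it is singular by Lemma 11. The two columns are therefore proportional. Thus $g^{\mathsf T}$, and hence $g$, is block-rank-1.

Now let $f\in\mathcal V$ be nonnegative with $n$ column arguments, and let $u,v$ be rows with $\emptyset\ne\operatorname{supp}v\subseteq\operatorname{supp}u$. We claim that $u$ and $v$ are proportional. Normalize them to probability distributions on $D^n$. We show by induction on $j$ that their marginals on the first $j$ coordinates agree.

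Let $p\in D^{j-1}$ have positive probability. Some extension $pc$ has positive probability under $v$, and so also under $u$. Sum out the last $n-j$ column arguments of $f$, and regard only the $j$th as a column argument. The rows given by $(u,p)$ and $(v,p)$ overlap at $c$, so they are proportional by the first case. Hence the conditional distributions of the $j$th coordinate given $p$ agree. This proves the claim.

Apply the claim to $f((x,x'),y)=g(x,y)g(x',y)$. If two rows $u,v$ of $g$ overlap, then $u\odot v$ is proportional to both $u\odot u$ and $v\odot v$. So $u$ and $v$ are proportional, which proves the first assertion.

For complex $g$, apply the first assertion to $g\overline g^{\mathsf T}\in\mathcal V$. If $\langle u,v\rangle\ne0$, it gives $|\langle u,v\rangle|=\|u\|\,\|v\|$. Hence $u,v$ are linearly dependent. ∎

### 4.3 Verifying the three conditions

**Lemma 13.** *Block Orthogonality holds.*

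*Proof.* Let $u,v$ be overlapping rows of $g\in\mathcal W$, before purification. By Lemma 12 they have the same support $S$, and

$$v_y=c\,\zeta_yu_y\quad(y\in S),$$

where $|\zeta_y|=1$ and $\zeta_{y_0}=1$ for a chosen $y_0\in S$.

Lemma 12 applied to $(g/|g|)^{\odot k}$ shows that $\bigl|\sum_{y\in S}\zeta_y^k\bigr|\in\{0,|S|\}$ for every $k\ge1$. By Dirichlet's approximation theorem, for some $k$ all $\zeta_y^k$ have positive real part. For this $k$ they all equal $1$. So every $\zeta_y$ is a root of unity.

Suppose that $\zeta$ is not constant. The case $k=1$ gives $\sum_y\zeta_y=0$. Let $\Gamma$ be the group generated by the nonzero values of $g$ and their conjugates, and let $N$ be the order of its torsion subgroup. For $s\ge0$ define

$$f_s(x,x')=\sum_{y}g(x,y)^{Ns+1}g(x',y)^{-1}\in\mathcal V,$$

$$\alpha(s)=\sum_{y\in S}u_y^{Ns},\qquad\beta(s)=\sum_{y\in S}\zeta_yu_y^{Ns},\qquad\beta'(s)=\sum_{y\in S}\zeta_y^{-1}u_y^{Ns}.$$

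Since $\zeta_y^N=1$, the submatrix of $f_s$ on the indices of $u,v$ is

$$\begin{pmatrix}\alpha&c^{-1}\beta'\\ c^{Ns+1}\beta&c^{Ns}\alpha\end{pmatrix}.$$

By Lemma 12, the matrix $f_s\odot\overline{f_s}$ satisfies (2). Taking the lower left entry as $M_{xy}$ and cancelling powers of $|c|$, we get

$$|\beta|^2|\alpha|^4\bigl(|\beta\beta'|^2-|\alpha|^4\bigr)=0\qquad\text{for all }s\ge0. \tag{3}$$

The sequences $\alpha,\beta,\beta'$ and their conjugates lie in the span of the sequences $s\mapsto\gamma^s$, where $\gamma$ ranges over the $N$th powers in $\Gamma$. These sequences are linearly independent, and the $N$th powers form a free abelian group. So the span is a Laurent polynomial ring and has no zero divisors.

At $s=0$ we have $\alpha=|S|$ and $\beta=0$. Thus the last two factors of (3) are nonzero elements of the ring, and $\beta$ must vanish identically. By linear independence,

$$\sum_{y\in T}\zeta_y=0\qquad\text{for every level set }T\subseteq S\text{ of }y\mapsto u_y^N. \tag{4}$$

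Up to a positive constant, purification applies a homomorphism $\psi$ that fixes roots of unity, and for which $|\psi(z)|=1$ only if $z$ is a root of unity. Hence $\psi(v_y)=\psi(c)\zeta_y\psi(u_y)$. The purified rows have proportional absolute values, and they are proportional if $\zeta$ is constant. Otherwise, the level sets of $|\psi(u)|$ in $S$ are exactly the sets $T$ in (4). The required sums then vanish by (4). ∎

The other two conditions now follow from [16]. We include a short proof from Lemma 12.

**Lemma 14.** *The Type Partition and Mal'tsev conditions hold.*

*Proof.* Call a relation *definable* if it is the support of a member of $\mathcal V$. Absolute values remove cancellation, so definable relations are closed under conjunction and projection. By Lemma 12, they are *rectangular*: under any split of the arguments, two rows have equal or disjoint supports. Also by Lemma 12, $\Omega_g$ is the support of $g\overline g^{\mathsf T}$, so it is definable.

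For words $p$ of a fixed length, consider the definable relation $\exists q\ \Omega_g(pq,z)$ between $p$ and $z$. The row of $p$ is the union of the classes in its type. Rectangularity gives Type Partition.

For the Mal'tsev condition, take finitely many definable relations. Introduce a variable $z_{abc}$ for each value of a ternary operation. Preserving the chosen relations is a conjunction of these relations on the variables $z_{abc}$. So the relation between the tuples $(z_{abb})_{a,b}$ and $(z_{bba})_{a,b}$ arising from such operations is definable.

Put $\mathbf a=(a)_{a,b}$ and $\mathbf b=(b)_{a,b}$. The three projections give the pairs $(\mathbf a,\mathbf b)$, $(\mathbf b,\mathbf b)$ and $(\mathbf b,\mathbf a)$. Rectangularity gives $(\mathbf a,\mathbf a)$, which comes from a Mal'tsev operation. There are only finitely many ternary operations, so one of them works for all definable relations. ∎

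Statement 1 now follows from Theorem 7.

## 5 Hardness for #CSP on minor-free graphs

In this section we prove statements 2 and 3 of Theorem 10. We assume that $\mathcal F$ is not 2-balanced.

### 5.1 A small witness

We combine the tensor power construction of [13, 16] with Lovász's method of counting injective maps [18].

**Lemma 15.** *Some binary gadget $Y$ with at most $w$ variables and distinct terminals has a signature $M$ for which $|M|$ is not block-rank-1.*

*Proof.* For $f\in\mathcal F$, define a signature $\widetilde f$ over $D^{10}$. It is the product of $f$ on each of the first five coordinates and $\overline f$ on each of the last five. For a binary gadget $Y$ and $a,b\in D^{10}$, let $\hom_Y(a,b)$ be the signature of $Y$ with every $f$ replaced by $\widetilde f$. If $Y$ has signature $M$, then

$$\hom_Y(a,b)=\prod_{i\le5}M_{a_ib_i}\prod_{i>5}\overline{M_{a_ib_i}}.$$

Equation (2) equates two monomials of degree five. For $M\odot\overline M$, it therefore has the form

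$$\hom_Y(a,b)=\hom_Y(a',b'), \tag{5}$$

where $a,b,a',b'$ depend only on $x,x',y,y'$.

Let $\operatorname{inj}_Y$ be the same sum as $\hom_Y$, restricted to injective assignments. Then $\hom_Y=\sum_\pi\operatorname{inj}_{Y/\pi}$, where $\pi$ ranges over the partitions of the variables and $Y/\pi$ identifies the variables in each part.

Suppose (5) holds for all gadgets with at most $w$ variables. By induction on the number of variables, $\operatorname{inj}_Y(a,b)=\operatorname{inj}_Y(a',b')$ for these gadgets. For larger gadgets both sides vanish, since $|D^{10}|=w$. Hence (5) holds for every gadget.

As $\mathcal F$ is not 2-balanced, some instance of (5) must therefore fail for a gadget with at most $w$ variables. Its terminals are distinct, because diagonal matrices are block-rank-1. ∎

The underlying graph of $Y$, with an edge added between the terminals, has treewidth at most $w$. To see this, use one bag containing all the variables, and attach to it one bag for each constraint, containing that constraint and all the variables.

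### 5.2 Realizing a nonnegative matrix

Let $M$ be any square algebraic matrix, indexed by $Q$. An *$M$-network* is a two-terminal graph built by series and parallel compositions from single edges labelled $M$, $M^{\mathsf T}$ or the identity $I$. These compositions correspond to matrix products and entrywise products. A network has treewidth at most 2, even with an edge added between its terminals.

An *$M$-expansion* of a multigraph $G$ replaces each edge by an $M$-network. Let $\mathrm{Exp}_M(\mathcal C)$ be the problem of computing $Z(H)$, given $G\in\mathcal C$ and an $M$-expansion $H$ of $G$. We write $\mathrm{Exp}_M(\mathcal C,k)$ if $G$ must have maximum degree at most $k$. The degrees in $H$ are not restricted.

**Lemma 16.** *If $M$ is wild, there are a set $Q_0\subseteq Q$ and a symmetric rational matrix $C$ on $Q$ with the following properties.*

1. *The entries of $C$ lie in $[0,1]$, they vanish outside $Q_0\times Q_0$, and some entry lies in $(0,1)$.*
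2. *The relation $C_{xy}=1$ is an equivalence relation on $Q_0$, and $C_{xy}$ depends only on the classes of $x,y$.*
3. *If the edges of $G$ are labelled $C$ or $I$, then $Z(G)$ can be computed in polynomial time from the values of $M$-expansions of $G$.*

*Proof.* Take $P$ from Lemma 6, and let $Q_0$ index its nonzero rows. Put $B=PP^{\mathsf T}$ and

$$C_{xy}=\frac{B_{xy}^2}{B_{xx}B_{yy}}\qquad(x,y\in Q_0),$$

with all other entries zero. This is the squared cosine of the angle between two rows of $P$. Properties 1 and 2 follow, since $P$ is nonnegative and not block-rank-1.

Call a finite set of labels *available* if property 3 holds for graphs with those labels. The set $\{M,I\}$ is available. We may add a transpose, a product or an entrywise product of available labels, by substituting a network. By Lemma 4, we may also add the image of an available label under a homomorphism with algebraic values. In each case, an expansion of the modified graph is an expansion of the original one.

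We can thus add, in turn, $M^{\odot N}$, $P$, $B$, the diagonal matrix $\Lambda=B\odot I$, and the matrix $\Lambda'$ obtained by inverting the nonzero entries of $\Lambda$. Finally $C=\Lambda'(B\odot B)\Lambda'$. ∎

An expansion of a graph obtained from $G$ by taking parallel copies of edges is also an expansion of $G$. So for graphs labelled by $C$, the numbers $Z_\gamma$ of Lemma 4 can be computed from $M$-expansions as well.

### 5.3 Reductions from independent sets and from Ising

**Lemma 17.** *If $M$ is wild, then $\mathrm{Exp}_M(\mathcal{PLA}^2)$ is #P-hard.*

*Proof.* Counting independent sets in planar 3-regular graphs is #P-hard [24]. Let $G$ be such a graph on $n$ vertices, with $i_j$ independent sets of size $j$. Add two vertices $z,z'$, adjacent to each other and to all of $G$, and label every edge by $C$.

Let $\lambda\in(0,1)$ be the largest entry of $C$ below 1. Using Lemma 4, count the assignments with the following products:

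- $\lambda$ on the edge $zz'$;
- $\lambda^j$ on the edges from $z$ to $G$;
- $\lambda^{n-j}$ on the edges from $z'$ to $G$;
- $\lambda^{3j}$ on $E(G)$.

In such an assignment, $z$ and $z'$ take values in distinct classes $a,b$ with $C_{ab}=\lambda$. For a vertex $v$ of $G$, the edges $zv$ and $z'v$ together contribute $\lambda$ if its value lies in $a\cup b$, and at most $\lambda^2$ otherwise. Their total contribution is $\lambda^n$, so all values lie in $a\cup b$.

Exactly $j$ vertices of $G$ take values in $b$. The last condition says that $3j$ edges leave this set, which means that it is independent. The count is therefore

$$i_j\sum_{(a,b):\,C_{ab}=\lambda}|a|^{n-j+1}|b|^{j+1}.$$

The sum is positive and known, so we recover every $i_j$. ∎

**Lemma 18.** *Let $M$ be wild and let $\mathcal C\supseteq\mathcal{PL}$ be minor-closed. If $\mathrm{Ising}\langle\mathcal C\rangle$ is #P-hard, so is $\mathrm{Exp}_M(\mathcal C)$. If $\mathrm{Ising}\langle\mathcal C\rangle$ is #P-hard for maximum degree $k\ge3$, so is $\mathrm{Exp}_M(\mathcal C,k)$.*

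*Proof.* Apply Theorem 8 to $C$.

**Case 1: the planar problem for $C$ is #P-hard.** In a plane multigraph labelled by $C$, replace each vertex by a path of $I$-edges, with one original edge-end at each path vertex, in cyclic order. This preserves planarity and the value, and the maximum degree becomes at most 3. By Lemma 16, $\mathrm{Exp}_M(\mathcal{PL},3)$ is #P-hard.

**Case 2: the components of $C$ have the listed forms.** The diagonal of $C$ is 1 on $Q_0$, and its entries are at most 1. So the nonzero components are

$$J_{m_i}\otimes T(\rho_{i1})\otimes\dots\otimes T(\rho_{ik_i}),\qquad0<\rho_{il}<1.$$

Here $J_m$ is the all-ones matrix of order $m$, into which we absorb any factor $T(1)$. Some $k_i$ is positive, by property 1 of Lemma 16.

Given an Ising instance, let $G$ be the multigraph whose vertices are the variables and whose edges are the constraints. It is a minor of the underlying graph, and the variables have the same degrees. We may assume that $G$ is connected, with $n$ vertices.

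Let $c_j$ be the number of Boolean assignments that cut exactly $j$ edges. The Ising value is $\sum_jc_j2^{|E(G)|-j}$, and $c_0=2$.

Let $\rho$ be the largest $\rho_{il}$. Label $G$ by $C$, and use Lemma 4 to compute the number $N_j$ of assignments with product $\rho^j$. Then

$$N_j=\sum_im_i^n\sum_{\substack{j_1,\dots,j_{k_i}\ge0\\ \prod_l\rho_{il}^{j_l}=\rho^j}}\ \prod_lc_{j_l}.$$

Let $j\ge1$. Every tuple in this sum satisfies $\sum_lj_l\le j$. If some $j_l$ equals $j$, then the other entries are zero and $\rho_{il}=\rho$. Hence $N_j=\kappa c_j+R_j$, where $R_j$ is computable from $c_0,\dots,c_{j-1}$ and

$$\kappa=\sum_im_i^n\,2^{k_i-1}\,\bigl|\{l:\rho_{il}=\rho\}\bigr|>0.$$

So we can compute $c_1,c_2,\dots$ successively. All queries are $M$-expansions of $G$. ∎

*Proof of statements 2 and 3.* Take $Y$ and its wild signature $M$ from Lemma 15. Given an $M$-expansion $H$ of $G\in\mathcal C$, replace its $M$-edges and $M^{\mathsf T}$-edges by copies of $Y$, and contract its $I$-edges. This gives an instance of $\#\mathrm{CSP}(\mathcal F)$ with value $Z(H)$.

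Its underlying graph arises from $G$ by gluing graphs of treewidth at most $w$ along edges or vertices, and then taking a minor. It therefore belongs to $\mathcal C_w$. Now apply Lemmas 17 and 18, and Theorem 9. ∎

## 6 Hardness for bounded degree #CSP on minor-free graphs

In this section we prove statement 4 of Theorem 10. By Lemma 18 and Theorem 9, the following lemma suffices.

**Lemma 19.** *Suppose that $\mathcal F$ is not 2-balanced, and let $k\ge3$. There are a wild matrix $M'$ and a constant $\Delta$ such that, for every minor-closed $\mathcal C$, the problem $\mathrm{Exp}_{M'}(\mathcal C,k)$ reduces to $\#\mathrm{CSP}(\mathcal F)\langle\mathcal C_w\rangle$ with maximum degree $\Delta$.*

We can no longer contract $I$-edges, so we interpolate them from long paths. This needs an invertible matrix. Entrywise powers of Gram matrices were used for the same purpose in [14, 8].

### 6.1 Realizing an invertible matrix

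Take $M$ from Lemma 15, and $N,\psi,P$ from Lemma 6. Replace $M$ by $M^{\odot N}$, so that $P=\psi(M)$.

Group the nonzero rows of $M$ into classes of proportional rows. Let $R$ be a set of representatives, and let $[x]\in R$ represent the class of $x$. For each such $x$, fix a column $y_x$ with $M_{xy_x}\ne0$.

For a matrix $X$ with the same support as $M$, and an integer $p\ge1$, define

$$A=(XX^{\mathsf T})^{\odot p},\qquad c_x=\frac{X_{xy_x}}{X_{[x]y_x}},\qquad\omega_j(a)=\sum_{x:\,[x]=a}c_x^{pj}\quad(a\in R).$$

Since $P$ is not block-rank-1, there are $a_0,b_0\in R$ whose rows in $P$ overlap and are not proportional. Let $L$ be the number of roots of unity in the number field generated by the entries of $M$. Consider the following conditions.

- (i) The restriction of $A$ to $R\times R$ is invertible.
- (ii) $\omega_j(a)\ne0$ for all $a\in R$ and $1\le j\le2k$.
- (iii) $A_{a_0a_0}A_{a_0b_0}A_{b_0b_0}\ne0$ and $A_{a_0b_0}^{2L}\ne(A_{a_0a_0}A_{b_0b_0})^L$.

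They hold at $X=P$ when $p$ is large. Indeed, since $\psi$ is injective, the rows of $P$ indexed by $R$ are pairwise non-proportional. After scaling to unit diagonal, the restriction of $A$ is diagonally dominant for large $p$, which gives (i). Positivity gives (ii), and the strict Cauchy–Schwarz inequality gives (iii).

Fix such a $p$. The three conditions together say that one Laurent polynomial in the nonzero entries of $X$ does not vanish. By Lemma 5, they hold at $X=M^{\odot s}$ for some $s\ge1$. Fix this $X$.

Now $A$ is the signature of a fixed gadget, built from copies of $Y$ by series and parallel compositions. Its entries are $A_{xy}=(c_xc_y)^pA_{[x][y]}$ when $x,y$ index nonzero rows of $M$, and zero otherwise. Choose square roots of the $\omega_2(a)$ and define, on $R$,

$$\widehat A_{ab}=\omega_2(a)^{1/2}A_{ab}\,\omega_2(b)^{1/2},\qquad\mu_j(a)=\omega_j(a)\,\omega_2(a)^{-j/2}.$$

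Then $\widehat A$ is symmetric and invertible, every $\mu_j$ with $j\le2k$ is nowhere zero, and $\mu_2=1$.

Put $M'=\widehat A\odot\widehat A$. By (iii), the ratio $\widehat A_{a_0b_0}^2/(\widehat A_{a_0a_0}\widehat A_{b_0b_0})$ is nonzero and is not a root of unity. So $M'$ is wild.

### 6.2 Realizing equality

For a multigraph $H$ of maximum degree at most $2k$, labelled by $\widehat A$ and $I$, put

$$Z^\mu(H)=\sum_{\xi:V(H)\to R}\ \prod_v\mu_{\deg v}(\xi_v)\prod_{e=uv}L_e(\xi_u,\xi_v).$$

Suppose first that all labels are $\widehat A$. Replace every edge by the gadget for $A$, and sum within each class at each vertex of $H$. This shows that the resulting instance has value $Z^\mu(H)$. Its maximum degree is at most a constant $\Delta$. Its underlying graph lies in $\mathcal C_w$ whenever $H$ does.

Now suppose that $H$ has $m\ge1$ edges labelled $I$. Let $z_n$ be the sum $Z^\mu(H)$ with these labels changed to the matrix power $\widehat A^{\,n}$. For $n\ge1$, we obtain $z_n$ by replacing each of these edges with a path of $n$ edges labelled $\widehat A$, because $\mu_2=1$.

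Since $\widehat A$ is invertible, its Jordan form gives

$$z_n=\sum_\gamma p_\gamma(n)\gamma^n\qquad\text{for all }n\ge0.$$

Here $\gamma$ ranges over the polynomially many products of $m$ eigenvalues, and $\deg p_\gamma<m|R|$. Thus $(z_n)$ satisfies the linear recurrence with characteristic polynomial $\prod_\gamma(x-\gamma)^{m|R|}$. This polynomial has polynomial degree and a nonzero constant term. So polynomially many terms with $n\ge1$ determine $z_0=Z^\mu(H)$.

Subdividing edges and loops preserves membership in $\mathcal C_w$. Hence we can compute $Z^\mu(H)$ for every $H\in\mathcal C_w$ of maximum degree at most $2k$, using queries of maximum degree at most $\Delta$.

### 6.3 Reduction after realizing

*Proof of Lemma 19.* Let $H$ be an $M'$-expansion of $G\in\mathcal C$, where $G$ has maximum degree at most $k$.

Put an $I$-edge in series at both ends of every parallel composition. By induction, each network now has terminals of degree 1 and other vertices of degree at most 3. The value is unchanged, and the maximum degree is at most $k$.

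Next replace each $M'$-edge by two parallel $\widehat A$-edges, and each $I$-edge by two parallel $I$-edges. The resulting graph $H_0$ lies in $\mathcal C_w$ and satisfies $Z(H_0)=Z(H)$. All its degrees are even and at most $2k$.

It remains to remove the vertex weights in $Z^\mu(H_0)$. For $r\ge0$, form $H_r$ as follows. At each vertex $v$, choose one incident edge-end and insert there a path of $r$ new vertices, joined to $v$ and to each other by $I$-edges. Give each new vertex $(\deg v-2)/2$ loops labelled $I$.

Each new vertex has the same degree as $v$ and must take the same value. Therefore

$$Z^\mu(H_r)=\sum_\gamma\gamma^{r+1}U_\gamma,$$

where $U_\gamma$ is the contribution to $Z(H_0)$ of the assignments with $\prod_v\mu_{\deg v}(\xi_v)=\gamma$. There are polynomially many such $\gamma$, and none is zero.

Every $H_r$ lies in $\mathcal C_w$ and has maximum degree at most $2k$, so Section 6.2 computes the left-hand sides. Solving the Vandermonde system gives $\sum_\gamma U_\gamma=Z(H)$. ∎

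## 7 New tractable cases on apex graphs

In this section we prove statement 5 of Theorem 10. The construction uses the graphs of Cai, Fürer and Immerman [7], in the form studied by Roberson [22].

Let $B$ be a connected graph with a distinguished vertex $v_0$. For $c\in\{0,1\}$, the graph $B_c$ has the vertices $(v,S)$, where $S$ is a set of edges incident to $v$. The size of $S$ has parity $c$ if $v=v_0$, and is even otherwise. Two vertices $(v,S)$ and $(v',S')$ are adjacent if $vv'$ is an edge of $B$ lying in both or neither of $S,S'$.

Let $\mathcal D$ be the closure, under clique-sums of order at most 2, of the apex graphs and the graphs of treewidth at most $h$. It is minor-closed and contains $\mathcal{PLA}_h$.

**Theorem 20** ([22, 20, 21]). *If $B\notin\mathcal D$, then every graph in $\mathcal D$ has equally many homomorphisms to $B_0$ and to $B_1$.*

This combines the following results. The two counts for a graph $G$ differ exactly when $G$ has a weak oddomorphism to $B$ [22, Theorem 3.13]. Planar graphs [22] and graphs of treewidth at most $h$ [20] form classes closed under such maps. For minor-closed classes, this closure property survives adding an apex and taking clique-sums of order at most 2 [21].

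An $n$-vertex graph in $\mathcal D$ has treewidth at most $\max(h,O(\sqrt n))$, while 3-regular expanders have treewidth $\Omega(n)$. So we can choose a connected 3-regular graph $B\notin\mathcal D$ with $n=O(h)$ vertices.

Our domain consists of the $16n$ triples $(x,v,S)$ with $x\in\{0,1\}^2$ and $(v,S)\in V(B_{x_1x_2})$. The set $\mathcal F_h$ has two kinds of binary relations.

- For adjacent $v,v'$, the relation $R_{vv'}$ consists of the pairs $((x,v,S),(x,v',S'))$ in which $vv'$ lies in both or neither of $S,S'$.
- For $i,j\in\{1,2\}$, the relation $L_{ij}$ consists of the pairs $((x,v,S),(x',v',S'))$ with $x_i=x'_j$.

**Hardness on general graphs.** Take a variable $y_v$ for each vertex of $B$, with a constraint $R_{vv'}(y_v,y_{v'})$ for each edge. A solution consists of a common pair $x$ and an edge set of $B$. The degree of this edge set has parity $x_1x_2$ at $v_0$ and is even elsewhere. There are $2^{|E(B)|-n+1}$ such sets if $x\ne(1,1)$, and none if $x=(1,1)$.

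Given a graph $G$ without isolated vertices, use one copy of this gadget for each edge, with the two bits of $x$ representing its endpoints. Use the $L_{ij}$ to equate bits that represent the same vertex. The value is the number of independent sets of $G$, multiplied by $2^{(|E(B)|-n+1)|E(G)|}$.

**An algorithm on $\mathcal{PLA}_h$.** Partition the variables into connected components with respect to the $R$-constraints. The pair $x$ is constant on each component. A variable in no $R$-constraint has $4n$ values for each $x$.

In any other component, the constraints prescribe a vertex of $B$ for every variable. If these prescriptions conflict, the value of the instance is zero. Otherwise they define a homomorphism $\phi:G\to B$, where the simple graph $G$ of the component is a minor of the underlying graph. In particular $G\in\mathcal D$.

For a given $x$, the solutions on this component are the lifts of $\phi$ to $B_{x_1x_2}$. The lifts to $B_0$ and to $B_1$ are the solutions of two linear systems over $\mathbb F_2$. These systems have the same left-hand side, and the one for $B_0$ is homogeneous. So every homomorphism $G\to B$ has at most as many lifts to $B_1$ as to $B_0$. By Theorem 20 the totals agree, and hence the two numbers agree for every $\phi$.

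The contribution of each component is therefore independent of $x$, and Gaussian elimination computes it. We multiply these contributions by the number of solutions of the remaining equalities between bits. This proves statement 5 and completes the proof of Theorem 10. ∎

## 8 Conclusions and future directions

We have shown that the dichotomy for complex-weighted #CSP over a domain of size $d$ holds on graphs with no $K_t$ minor for $t\ge d^{10}+2$, also when the degree is bounded. The two obstructions from the Boolean case, an apex and a shallow vortex, each suffice over every domain once pieces of bounded treewidth may be attached. For apex graphs, the necessary treewidth lies between $\Omega(d)$ and $d^{10}$.

We have not determined the least possible $t$, and we have not proved that it must grow with $d$. The argument of Section 7 applies to any minor-closed class over which some pair $B_0,B_1$ has equal homomorphism counts. Such pairs for the classes $fb(K_t)$ would therefore give a lower bound on $t$.

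Our results also leave open the classes on which Ising is tractable, such as $\mathcal{PL}_w$. There, Case 1 of Lemma 18 gives hardness unless the matrix $C$ is built from Ising factors. It would be interesting to know whether matchgates explain all remaining tractable cases on these classes, over every domain.

## References

1. A. Bulatov. The complexity of the counting constraint satisfaction problem. *J. ACM* 60(5), 2013.
2. A. Bulatov and M. Grohe. The complexity of partition functions. *Theoret. Comput. Sci.* 348, 2005.
3. J.-Y. Cai and X. Chen. Complexity of counting CSP with complex weights. *J. ACM* 64(3), 2017. arXiv:1111.2384.
4. J.-Y. Cai, X. Chen and P. Lu. Graph homomorphisms with complex values: a dichotomy theorem. *SIAM J. Comput.* 42(3), 2013.
5. J.-Y. Cai, X. Chen and P. Lu. Nonnegative weighted #CSP: an effective complexity dichotomy. *SIAM J. Comput.* 45(6), 2016.
6. J.-Y. Cai and Z. Fu. Holographic algorithm with matchgates is universal for planar #CSP over Boolean domain. *SIAM J. Comput.* 51(2), 2022.
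7. J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
8. J.-Y. Cai and A. Govorov. Dichotomy for graph homomorphisms with complex values on bounded degree graphs. FOCS 2020. arXiv:2004.06620.
9. J.-Y. Cai, P. Lu and M. Xia. The complexity of complex weighted Boolean #CSP. *J. Comput. Syst. Sci.* 80, 2014.
10. J.-Y. Cai, A. Maran and B. Young. Planar graph homomorphisms: a dichotomy and a barrier from quantum groups. arXiv:2601.23198.
11. J.-Y. Cai and Z. Tang. Entrywise logarithmic matrix algebra and dichotomy of planar graph homomorphisms. arXiv:2610.00828.
12. R. Curticapean and M. Xia. Parameterizing the permanent: hardness for fixed excluded minors. 2022.
13. M. Dyer and D. Richerby. An effective dichotomy for the counting constraint satisfaction problem. *SIAM J. Comput.* 42(3), 2013.
14. A. Govorov, J.-Y. Cai and M. Dyer. A dichotomy for bounded degree graph homomorphisms with nonnegative weights. arXiv:2002.02021.
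15. J. Lin and H. Wang. The complexity of Boolean Holant problems with nonnegative weights. *SIAM J. Comput.* 47(3), 2018.
16. C. Liu and B. Meng. From block orthogonality to decidability in complex-weighted counting CSP. arXiv:2608.14845.
17. C. Liu and B. Meng. A dichotomy for planar graph homomorphisms with nonnegative weights. arXiv:2610.05412.
18. L. Lovász. Operations with structures. *Acta Math. Acad. Sci. Hungar.* 18, 1967.
19. B. Meng and Y. Pan. Dichotomies for #CSP on graphs that forbid a clique as a minor. arXiv:2504.01354.
20. D. Neuen. Homomorphism-distinguishing closedness for graphs of bounded tree-width. STACS 2024.
21. D. Neuen and T. Seppelt. Distinguishing graphs by counting homomorphisms from sparse graphs. LICS 2026. arXiv:2601.18602.
22. D. E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. *J. Combin. Theory Ser. B*, 2026.
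23. D. M. Thilikos and S. Wiederrecht. Killing a vortex. FOCS 2022. arXiv:2207.04923.
24. M. Xia, P. Zhang and W. Zhao. Computational complexity of counting problems on 3-regular planar graphs. *Theoret. Comput. Sci.* 384, 2007.
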